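# Almost truthful mechanisms and Roberts' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** With three or more alternatives and unrestricted quasilinear preferences, Roberts' theorem says that every onto rule that is implementable in dominant strategies is an affine maximizer. We prove that the theorem is stable. If no agent can gain more than $\varepsilon$ by lying to a deterministic mechanism, then the mechanism maximizes a fixed affine welfare function up to $8\varepsilon$ at every profile. For values in $[0,1]$, a weak unanimity axiom gives an error of $O(\varepsilon)$ outside a boundary layer of width $O(\varepsilon)$. Neither bound depends on the number of agents or alternatives. The linear rate, the order of the boundary layer, and the threshold in the unanimity axiom are optimal. For integer values, we show that Roberts' theorem is false as stated, but true up to an additive constant.

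## 1 Introduction

We ask which social choice rules can be implemented with money when truth-telling only has to be optimal up to a small error. Actual mechanisms round their inputs and solve optimization problems inexactly, so their incentive constraints often hold only in this weaker sense.

For exact incentives, the answer is a central theorem of mechanism design. Roberts [1979] proved that, when values are unrestricted and at least three alternatives can be chosen, a truthful rule must maximize a weighted sum of the agents' values plus a constant for each alternative. This leaves essentially only the weighted Vickrey–Clarke–Groves (VCG) mechanisms. To our knowledge, it has remained open what becomes of this characterization when an agent may gain up to $\varepsilon>0$ by lying.

Our main results answer the question for deterministic mechanisms. An $\varepsilon$-truthful rule comes with a single affine welfare function that it maximizes up to $O(\varepsilon)$. The weights are normalized to sum to one, so the error is measured in the same monetary units as $\varepsilon$. We assume no continuity, symmetry, or prior distribution.

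Two features of the answer deserve emphasis.

First, the error does not grow with the number $n$ of agents. Each agent has her own slack of $\varepsilon$, and one might expect a total of $n\varepsilon$, which would restrict nothing in a large population with bounded values. Randomized mechanisms do become much more permissive in large populations. Deterministic mechanisms do not.

Second, stability has consequences for exactly truthful mechanisms. A truthful mechanism on a grid of values extends, by rounding, to an almost truthful mechanism on the continuum. We therefore obtain a version of Roberts' theorem for discrete values, a setting in which we show that the exact statement fails.

We treat three domains. Section 3 covers unrestricted values, where the error is at most $8\varepsilon$ and we can also describe the payments. Section 4 covers bounded values. There even the exact theorem needs an additional hypothesis, and we find the precise amount of unanimity that suffices. Section 5 covers discrete values.

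The proofs attach a threshold function to each pair of alternatives and show that these functions nearly solve Cauchy's equation. With unrestricted values, we then apply the stability theorem of Hyers [1941]. With bounded values, the equation is only available on a small cube. We use a theorem of Kalton and Roberts [1983] on that cube, and then propagate the estimate to the rest of the domain.

**Related literature.** The closest results are exact characterizations. Lavi, Mu'alem, and Nisan [2009] and Dobzinski and Nisan [2009] give simpler proofs of Roberts' theorem. We borrow the "positive association of differences" property from Roberts, and the sets of winning value differences from his proof as presented by Lavi et al. Carbajal, McLennan, and Tourky [2013] extend the theorem to certain restricted domains, and Ma, Meir, and Parkes [2018] to some preferences that are not quasilinear. Mishra and Sen [2012] prove it for neutral rules when values lie in open, possibly bounded, intervals. All of these papers assume $\varepsilon=0$.

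Approximate incentives have been studied in exchange economies (Schummer [2004]), in voting (Birrell and Pass [2011]), in revenue maximization (Balseiro, Besbes, and Castro [2024]), and through differential privacy (McSherry and Talwar [2007]). For discrete types, Mu'alem and Schapira [2008] study when weak monotonicity implies truthfulness, and Lundy and Fu [2020] study when a truthful mechanism extends to the convex hull of its domain. Lin and Tran [2017] ask when a truthful rule becomes an affine maximizer after its type space is modified. These papers do not bound the distance to an affine maximizer.

## 2 Motivation

Suppose that $n$ agents must choose one project from a finite set $A$, and that agent $i$ values project $a$ at $v_i(a)$. We describe two ways in which a designer might use a slack of $\varepsilon>0$.

The first is to round. Let $r_i(a)=\varepsilon\lfloor v_i(a)/\varepsilon\rfloor$. The designer chooses a project that maximizes $\sum_i r_i(a)$, and gives agent $i$ the transfer $\sum_{j\ne i}r_j(a)$. Agent $i$'s utility is then
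$$\sum_j r_j(a)+\big(v_i(a)-r_i(a)\big).$$
A truthful report maximizes the first term, and the second lies in $[0,\varepsilon)$. So she gains less than $\varepsilon$ by lying, however ties are broken. This *rounding rule* is not an affine maximizer, but it always comes within $\varepsilon$ of the highest average value.

The second is to pursue a different objective. A designer who dislikes inequality may wish to maximize
$$F(a)=\frac1n\sum_i\sqrt{v_i(a)},$$
with values in $[0,1]$. She prefers a project worth $0.25$ to everyone over one worth $0.81$ to half the agents and nothing to the rest, although the latter has average value $0.405$.

If she can randomize, she succeeds. The exponential mechanism of McSherry and Talwar [2007] is $O(\varepsilon)$-truthful in expectation, and its expected loss in $F$ is $O(\log|A|/(\varepsilon n))$. Both errors can be sent to zero as the population grows.

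Can a deterministic mechanism do the same with the help of transfers? Our results imply that it cannot. The slack allows departures from affine maximization of the size seen in the rounding rule, and no larger ones.

## 3 Model and results

We begin with the domain of Roberts' original theorem.

### 3.1 Basic definitions and notation

There are $n\ge1$ agents and a finite set $A$ of alternatives, with $|A|\ge3$. Each agent has a type $v_i\in T\subseteq\mathbf R^A$. For a ***profile*** $v\in T^n$, we write $v(a)=(v_1(a),\dots,v_n(a))\in\mathbf R^n$.

For $x,y\in\mathbf R^n$, the notation $x\gg y$ means that $x_i>y_i$ for all $i$. We write $\|x\|=\max_i|x_i|$ and $\operatorname{osc}(x)=\max_ix_i-\min_ix_i$. The coordinatewise positive and negative parts of $x$ are $x^+$ and $x^-$. A real number used as a vector stands for the constant vector, and $\mathbf 1_S$ is the indicator of $S$. The set of weights is $\Delta=\{w\in\mathbf R^n_+:\sum_iw_i=1\}$.

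A ***rule*** is a function $f:T^n\to A$. For $\varepsilon\ge0$, it is ***$\varepsilon$-truthful*** if there are payments $p_i:T^n\to\mathbf R$ such that
$$v_i(f(v))-p_i(v)\ \ge\ v_i(f(v_i',v_{-i}))-p_i(v_i',v_{-i})-\varepsilon$$
for all $i$, $v$, and $v_i'\in T$. It is ***truthful*** if this holds with $\varepsilon=0$.

A rule is ***$\delta$-affine*** on a set of profiles if there are $w\in\Delta$ and $\kappa\in\mathbf R^A$ such that, for every $v$ in the set and every $b\in A$,
$$w\cdot v(f(v))+\kappa_{f(v)}\ \ge\ w\cdot v(b)+\kappa_b-\delta.\tag{1}$$
When no set is mentioned, we mean all of $T^n$. An ***affine maximizer*** is a $0$-affine rule.

### 3.2 Unrestricted values

Let $T$ be $\mathbf R^A$ or $\mathbf R^A_+$.

**Theorem 1.** *Let $f$ be onto $A$ and $\varepsilon$-truthful with payments $p$. Then there are $w\in\Delta$ and $\kappa\in\mathbf R^A$ with the following properties.*

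1. *Inequality (1) holds at every profile with $\delta=8\varepsilon$.*
2. *For each agent with $w_i>0$ there is a function $h_i$ such that, for all $v$,*
$$\left|\,p_i(v)-h_i(v_{-i})+\frac1{w_i}\Big(\sum_{j\ne i}w_jv_j(f(v))+\kappa_{f(v)}\Big)\right|\le\frac{5\varepsilon}{w_i}.$$
3. *If $f(\lambda v)=f(v)$ for all $v$ and $\lambda>0$, then $f(v)$ maximizes $w\cdot v(a)$ exactly.*

*For every $n$ and $A$, the constant $8$ cannot be replaced by a number smaller than $1$.*

All proofs are collected in Section 7.

When $\varepsilon=0$, the first statement is Roberts' theorem, which our proof does not use. It can also be read as a statement about reports. If every agent's value for $f(v)$ is raised by $8\varepsilon$, then $f(v)$ becomes exactly optimal for $(w,\kappa)$.

The second statement says that the payments nearly follow the weighted VCG formula. The third says that a rule that does not depend on the unit of account cannot use the slack to depart from weighted welfare maximization.

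## 4 Bounded values

The parameter $\varepsilon$ is most informative when it can be compared with the stakes. So let $T=[0,1]^A$.

On this domain, an onto truthful rule need not be an affine maximizer (see Mishra and Sen [2012, Section 2.1]). We consider the following axioms, where $\theta\ge0$.

1. $\theta$-Unanimity: if $v(a)-v(b)\gg\theta$ for all $b\neq a$, then $f(v)=a$.
2. Anonymity: permuting the agents' types does not change the outcome.

For $\theta=0$, the first axiom is ordinary unanimity. Larger values of $\theta$ weaken it, and allow the designer a substantial bias toward some alternatives. Anonymity is used only in the application below.

The ***spread*** of a profile is $\sigma(v)=\max_{i,a,b}\,(v_i(a)-v_i(b))$.

**Theorem 2.** *There is an absolute constant $C$ with the following property. If $f$ is $\varepsilon$-truthful and $\theta$-unanimous, and $\theta+C\varepsilon<1/2$, then $f$ is $C\varepsilon$-affine on the profiles with $\sigma(v)<1-8\varepsilon$.*

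The conclusion covers, in particular, all profiles with values in $(4\varepsilon,1-4\varepsilon)$. The error does not depend on $n$, $A$, or $\theta$. The proof gives $C=10^5$, which we have not tried to optimize.

Our next result shows that the rate, the threshold $1/2$, and the order of the boundary layer cannot be improved.

**Theorem 3.** *Let $T=[0,1]^A$.*

1. *For every $n$, $A$, and $0<\varepsilon\le1/9$, some $\varepsilon$-truthful and $\varepsilon$-unanimous rule is not $\delta$-affine on $\{\sigma<1-8\varepsilon\}$ for any $\delta<\varepsilon$.*
2. *For $n=2$, $|A|=3$, and $1/2<\theta<1$, some truthful and $\theta$-unanimous rule is not an affine maximizer on $\{\sigma<1\}$.*
3. *For $n=2$, $|A|=3$, and $0\le\varepsilon<1$, some $\varepsilon$-truthful and $0$-unanimous rule is not $\delta$-affine on $\{\sigma\le1-\varepsilon\}$ for any $\delta<(1-\varepsilon)/4$.*

### Application: Large populations

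A rule that treats the agents alike and respects unanimity has to be nearly utilitarian.

**Corollary 4.** *If $f$ is $\varepsilon$-truthful, anonymous, and $0$-unanimous, then at every profile with $\sigma(v)<1-8\varepsilon$,*
$$\frac1n\sum_iv_i(f(v))\ \ge\ \max_{a\in A}\frac1n\sum_iv_i(a)-2C\varepsilon.$$

Consider again the inequality-averse designer of Section 2, and suppose that all other projects are worth zero. Any anonymous and unanimous rule that selects her preferred project loses $0.155$ in average value. So, whatever the transfers, it can be manipulated by an amount that stays bounded away from zero as $n$ grows.

## 5 Discrete values

Money usually comes in indivisible units. This is enough to overturn Roberts' theorem, but the failure is limited to a few units.

**Theorem 5.** *Let $T=\mathbf Z^A$.*

1. *Every truthful rule that is onto $A$ is $8$-affine.*
2. *For every $n\ge2$, some truthful rule that is onto $A$ is not $\delta$-affine for any $\delta<\frac12(1-\frac1n)$.*

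The rule in the second statement depends only on differences of values, so it does not rely on distinguishing types with the same preferences.

Theorem 2 gives a counterpart for finite type spaces.

**Corollary 6.** *Let $T=\{0,1/H,\dots,1\}^A$ for a positive integer $H$. If $f$ is truthful and $\theta$-unanimous, and $\theta+(C+1)/H<1/2$, then $f$ is $(C/H)$-affine on the profiles with $\sigma(v)<1-8/H$.*

## 6 Conclusion

Relaxing dominant-strategy incentives by $\varepsilon$ moves a deterministic mechanism only $O(\varepsilon)$ away from affine maximization, regardless of the number of agents and alternatives. This holds for unrestricted values, and for bounded values under a unanimity condition and away from the boundary. It also determines the order of the error in Roberts' theorem for integer values.

We have not found the best constants. The one in Theorem 1 lies between $1$ and $8$, and the one in Theorem 2 is probably far smaller than our proof suggests. Our arguments also vary the values of different alternatives independently, so they do not cover domains such as combinatorial auctions.

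## 7 Proofs

We use two published results.

**Hyers [1941].** Suppose that $g:\mathbf R^n\to\mathbf R$ satisfies $|g(x+y)-g(x)-g(y)|\le\beta$ for all $x,y$. Then $\ell(x)=\lim_k2^{-k}g(2^kx)$ exists, is additive, and satisfies $|g-\ell|\le\beta$.

**Kalton and Roberts [1983].** Suppose that $\mu$ is a real function on the subsets of $\{1,\dots,n\}$, with $\mu(\emptyset)=0$ and $|\mu(S\cup S')-\mu(S)-\mu(S')|\le\beta$ for all disjoint $S,S'$. Then there is $m\in\mathbf R^n$ with $|\mu(S)-\sum_{i\in S}m_i|\le45\beta$ for all $S$. (See Feige, Feldman, and Talgam-Cohen [2017] for improved constants.)

### 7.1 Threshold functions

The proofs of Theorems 1 and 2 share their first steps. The *unrestricted case* refers to the hypotheses of Theorem 1. The *bounded case* refers to those of Theorem 2, with $C=10^5$. Throughout, we put $\eta=2\varepsilon$. In the bounded case, therefore, $\eta<10^{-5}$.

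In the unrestricted case, only differences of values matter in the types we construct. If $T=\mathbf R_+^A$, we tacitly add a large constant to make them nonnegative.

The first lemma is Roberts' positive association of differences, with a margin. The margin does not accumulate across agents.

**Lemma 7.** *If $f(v)=a$ and $u(a)-u(c)\gg v(a)-v(c)+\eta$ for all $c\ne a$, then $f(u)=a$.*

*Proof.* Replace $v_i$ by $u_i$, one agent at a time. Suppose that the outcome first changes at agent $i$, from $a$ to $c$, and that her payment goes from $q$ to $q'$. Then
$$v_i(a)-q\ge v_i(c)-q'-\varepsilon\quad\text{and}\quad u_i(c)-q'\ge u_i(a)-q-\varepsilon.$$
Adding gives $u_i(a)-u_i(c)\le v_i(a)-v_i(c)+\eta$, a contradiction. ∎

In the unrestricted case, let $V=T^n$ and $K=\mathbf R^n$. In the bounded case, let $V=\{v:\sigma(v)<1-\eta\}$ and $K=[-\frac18,\frac18]^n$. For $a\ne b$, define
$$D_{ab}=\{v(a)-v(b):v\in V,\ f(v)=a\},\qquad \varphi_{ab}(x)=\sup_{y\in D_{ab}}\min_i\,(x_i-y_i)\quad(x\in\mathbf R^n).$$

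The set $D_{ab}$ is nonempty. In the unrestricted case, this is because $f$ is onto. In the bounded case, take $\theta<s<1-\eta$, and let every agent value $a$ at $s$ and everything else at $0$. By unanimity, the constant vector $s$ lies in $D_{ab}$.

By definition, $\varphi_{ab}$ is nondecreasing, and
$$\varphi_{ab}(x+t)=\varphi_{ab}(x)+t\ \text{ for }t\in\mathbf R,\qquad\varphi_{ab}\ge0\ \text{ on }D_{ab}.\tag2$$

**Lemma 8.** *For all $a\neq b$ and $x\in\mathbf R^n$, we have $\varphi_{ab}(x)+\varphi_{ba}(-x)\le2\eta$. In particular, the functions $\varphi_{ab}$ are finite.*

*Proof.* Take $v,v'\in V$ with $f(v)=a$ and $f(v')=b$. Put $y=v(a)-v(b)$ and $y'=v'(b)-v'(a)$. Since
$$\min_i(x_i-y_i)+\min_i(-x_i-y_i')\le\min_i(-y_i-y_i'),$$
it suffices to rule out $-y-y'\gg2\eta$.

Suppose that this inequality holds, and let $z=(y-y')/2$. Then $z\gg y+\eta$ and $-z\gg y'+\eta$. We construct a profile $u$ with $u(a)-u(b)=z$ at which both $a$ and $b$ must be chosen.

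In the unrestricted case, let $u(a)=z$ and $u(b)=0$, and give all other alternatives sufficiently low values. Lemma 7 gives $f(u)=a$ when applied to $v$, and $f(u)=b$ when applied to $v'$.

In the bounded case, $\|z\|<1$. Let $u(a)=1-z^-$, $u(b)=1-z^+$, and $u(c)=0$ for $c\ne a,b$. For any such $c$,
$$v_i(a)-v_i(c)=\max\{v_i(a),v_i(b)\}-v_i(c)-y_i^-<1-\eta-y_i^-\le u_i(a)-u_i(c)-\eta,$$
because $\sigma(v)<1-\eta$ and $z^-\le y^-$. So Lemma 7 gives $f(u)=a$. The symmetric argument with $v'$ gives $f(u)=b$. ∎

In the bounded case, the constant vectors in $D_{ab}$ give a lower bound on $\varphi_{ab}$, and Lemma 8 then gives an upper bound:
$$\min_ix_i-\theta\ \le\ \varphi_{ab}(x)\ \le\ \max_ix_i+\theta+2\eta.\tag3$$

Lemma 8 used the fact that only one alternative is chosen. The next lemma uses the fact that some alternative is chosen.

**Lemma 9.** *If $a,b,c$ are distinct, $x,y,z\in K$, and $x+y+z=0$, then*
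$$\varphi_{ab}(x)+\varphi_{bc}(y)+\varphi_{ca}(z)\ge0.$$

*Proof.* Suppose not. Choose numbers $t_1>\varphi_{ab}(x)$, $t_2>\varphi_{bc}(y)$, and $t_3>\varphi_{ca}(z)$ that sum to zero. Choose $\alpha_a,\alpha_b,\alpha_c$ with $\alpha_b-\alpha_a=t_1$ and $\alpha_c-\alpha_b=t_2$, so that $\alpha_a-\alpha_c=t_3$. Set
$$u(a)=\alpha_a+x,\qquad u(b)=\alpha_b,\qquad u(c)=\alpha_c-y.$$
Then $u(a)-u(b)=x-t_1$, $u(b)-u(c)=y-t_2$, and $u(c)-u(a)=z-t_3$. By (2), these vectors do not belong to $D_{ab}$, $D_{bc}$, and $D_{ca}$, respectively. So if we complete $u$ to a profile in $V$, none of $a,b,c$ is chosen. We obtain a contradiction by completing it so that no other alternative $d$ is chosen either.

In the unrestricted case, take $u(d)$ so low that $\varphi_{db}(u(d)-u(b))<0$. This is possible by (2).

In the bounded case, (3) places $\varphi_{ab}(x)$, $\varphi_{bc}(y)$, and $\varphi_{ca}(z)$ in $(-\frac23,\frac23)$. Moving all three toward $\frac23$ until their sum is zero, we can choose the $t_j$ in the same interval. Normalize the three numbers $\alpha$ so that the largest, say $\alpha_e$, equals $\frac56$. All three then exceed $\frac16$.

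Set $u(d)=0$ for every $d\notin\{a,b,c\}$. All values lie in $[0,\frac{23}{24}]$, so $u\in V$. Since $u(e)\ge\frac{17}{24}$, inequality (3) gives
$$\varphi_{de}(u(d)-u(e))\le-\tfrac{17}{24}+\theta+2\eta<0.$$
So $d$ is not chosen. ∎

Together, the two lemmas yield an approximate Cauchy equation. Write $g_{ab}=\varphi_{ab}-\varphi_{ab}(0)$.

**Lemma 10.** *If $a,b,c$ are distinct and $x,y,x+y\in K$, then*
$$-2\eta\le\varphi_{ab}(x)+\varphi_{bc}(y)-\varphi_{ac}(x+y)\le4\eta.\tag4$$
*Any two of the functions $g_{ab}$ differ by at most $18\eta$ on $K$. Each of them, call it $g$, satisfies*
$$|g(x+y)-g(x)-g(y)|\le18\eta\qquad(x,y,x+y\in K).\tag5$$

*Proof.* Lemma 9 followed by Lemma 8 gives
$$\varphi_{ab}(x)+\varphi_{bc}(y)\ge-\varphi_{ca}(-x-y)\ge\varphi_{ac}(x+y)-2\eta.$$
Applying them in the opposite order gives
$$\varphi_{ab}(x)+\varphi_{bc}(y)\le4\eta-\varphi_{ba}(-x)-\varphi_{cb}(-y)\le4\eta+\varphi_{ac}(x+y).$$
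This proves (4). Subtracting the instance $x=y=0$, we obtain
$$|g_{ab}(x)+g_{bc}(y)-g_{ac}(x+y)|\le6\eta.$$
Taking $y=0$ or $x=0$ shows that $g_{ab}$ and $g_{bc}$ are both within $6\eta$ of $g_{ac}$ on $K$. This gives (5) for $g_{ac}$, and the pair $(a,c)$ is arbitrary.

We have also shown that replacing one entry of an ordered pair by a third alternative changes the function by at most $6\eta$. Any pair can be turned into any other by at most three such replacements, the longest case being $ab\to ac\to bc\to ba$. ∎

### 7.2 Proof of Theorem 1

Let $g$ be one of the functions $g_{ab}$. By (5) and Hyers' theorem, $g$ is at bounded distance from the additive function $\ell(x)=\lim_k2^{-k}g(2^kx)$. This function is nondecreasing, and therefore linear. By (2), it takes the value $1$ at the constant vector $1$. So $\ell(x)=w\cdot x$ for some $w\in\Delta$.

By Lemma 10, every function $\varphi_{ab}(x)-w\cdot x$ is bounded. Define $d_{aa}=0$ and, for $a\ne b$,
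$$d_{ab}=2\eta+\inf_x\,\big(\varphi_{ab}(x)-w\cdot x\big).$$
The left inequality in (4) gives $d_{ac}\le d_{ab}+d_{bc}$ for distinct $a,b,c$. Applying this twice gives $d_{ac}\le d_{ab}+d_{ba}+d_{ac}$, so $d_{ab}+d_{ba}\ge0$. The triangle inequality therefore holds for all triples. Fix $c_0\in A$ and put $\kappa_a=d_{ac_0}$. Then $\kappa_b-\kappa_a\le d_{ba}$ for all $a,b$.

Now let $f(v)=a$, $b\neq a$, and $x=v(a)-v(b)$. Since $\varphi_{ab}(x)\ge0$, Lemma 8 gives
$$2\eta\ \ge\ \varphi_{ba}(-x)\ \ge\ -w\cdot x+d_{ba}-2\eta\ \ge\ -w\cdot x+\kappa_b-\kappa_a-2\eta.$$
This is (1) with $\delta=4\eta=8\varepsilon$.

For the second statement, we carry the errors through the usual argument for the uniqueness of VCG payments (Green and Laffont [1977]). Fix $i$ with $w_i>0$, fix $v_{-i}$, and suppress $v_{-i}$ from the notation. Let
$$Q(a)=\frac1{w_i}\Big(\sum_{j\ne i}w_jv_j(a)+\kappa_a\Big).$$
Take two types with $f(v_i)=a$ and $f(v_i')=b$. For $\gamma>8\varepsilon/w_i$, consider the type $u_i=-Q+\gamma\mathbf 1_{\{a\}}$. By the first statement, $f(u_i)=a$.

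Type $v_i$ could report $u_i$, and type $u_i$ could report $v_i'$. Hence
$$p_i(v_i)\le p_i(u_i)+\varepsilon\quad\text{and}\quad p_i(u_i)+Q(a)\le p_i(v_i')+Q(b)+\gamma+\varepsilon.$$
It follows that the range of $v_i\mapsto p_i(v_i)+Q(f(v_i))$ lies in an interval of length $2\varepsilon+8\varepsilon/w_i\le10\varepsilon/w_i$. Let $h_i(v_{-i})$ be the midpoint of this interval.

For the third statement, apply (1) at $\lambda v$, divide by $\lambda$, and let $\lambda\to\infty$.

Finally, consider the rounding rule of Section 2, with ties broken in favor of the lowest unrounded total value. It is onto and $\varepsilon$-truthful. Suppose that it is $\delta$-affine. Take $0<s<\varepsilon$, and let every agent value $a$ at $0$ and every other alternative at $s$. The rule chooses $a$, so $\kappa_a\ge s+\kappa_b-\delta$ for $b\neq a$. Exchanging $a$ and $b$ and adding, we get $\delta\ge s$. So $\delta\ge\varepsilon$. ∎

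### 7.3 Proof of Theorem 2

Let $r=1/8$, and let $g$ be one of the functions $g_{ab}$. We first find the weights. The passage from set functions to the cube in the next lemma is a standard argument; compare Kalton and Roberts [1983].

**Lemma 11.** *Let $\beta=18\eta$. There is $w\in\Delta$ such that $|g(x)-w\cdot x|\le137\beta$ for all $x\in[0,r]^n$.*

*Proof.* By (5), the Kalton–Roberts theorem applies to $\mu(S)=g(r\mathbf 1_S)$. Let $m$ be the vector it provides, and write $m(S)=\sum_{i\in S}m_i$. Put $h(x)=g(x)-m\cdot x/r$. Then $h$ also satisfies (5), and $|h(r\mathbf 1_S)|\le45\beta$ for all $S$. Since $0\le g\le r$ on $[0,r]^n$, the supremum $M$ of $|h|$ on this cube is finite.

Given $x\in[0,r]^n$, let $S=\{i:x_i>r/2\}$ and $x'=2x-r\mathbf 1_S\in[0,r]^n$. The vector $q=x-x'$ lies in $K$, and we have $x'+q=x$ and $x+q=r\mathbf 1_S$. Two applications of (5) give
$$|2h(x)-h(x')-h(r\mathbf 1_S)|\le2\beta.$$
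Thus $2M\le M+47\beta$, and $M\le47\beta$.

It remains to replace $m/r$ by an element of $\Delta$. Let $P=\{i:m_i>0\}$. Since $0\le\mu\le r$ and $\mu(\{1,\dots,n\})=r$,
$$-45\beta\le m(P^c)\le0\quad\text{and}\quad r-45\beta\le m(\{1,\dots,n\})\le m(P)\le r+45\beta.$$
In particular, $m(P)>0$. Let $w=m^+/m(P)$. Then
$$\sum_i|m_i-rw_i|=|m(P^c)|+|m(P)-r|\le90\beta.$$
So $|m\cdot x/r-w\cdot x|\le90\beta$ on $[0,r]^n$, and the lemma follows. ∎

Next we define the constants. Fix $c_0\in A$, and let $\kappa_{c_0}=0$ and $\kappa_a=\varphi_{ac_0}(0)$ for $a\ne c_0$. For all $a\ne b$,
$$\varphi_{ab}(0)\le\kappa_a-\kappa_b+4\eta.\tag6$$
This holds by definition if $b=c_0$, by Lemma 8 if $a=c_0$, and by (4) otherwise. Combining (6) with the lower bound in (3) gives
$$|\kappa_a-\kappa_b|\le\theta+4\eta.\tag7$$

Write $W_{ab}(y)=w\cdot y+\kappa_a-\kappa_b$. Suppose that $y\in D_{ab}$ and $\operatorname{osc}(y)\le r$. Then $y=x+t$ for some $x\in[0,r]^n$ and $t\in\mathbf R$. By (2), (6), and Lemmas 10 and 11,
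$$0\le\varphi_{ab}(y)=t+g_{ab}(x)+\varphi_{ab}(0)\le W_{ab}(y)+(18+137\cdot18+4)\eta.$$
So, with $e_0=2488\eta$,
$$W_{ab}(y)\ge-e_0\quad\text{whenever }y\in D_{ab}\text{ and }\operatorname{osc}(y)\le r.\tag8$$

This is the desired inequality when the agents nearly agree on the comparison between $a$ and $b$. To extend it, we place a third alternative halfway between the two, which halves the disagreement. Let $e_{k+1}=2e_k+2\eta$.

**Lemma 12.** *For every $k\ge0$ and all $a\ne b$, if $y\in D_{ab}$, $\|y\|<1-4\eta$, and $\operatorname{osc}(y)\le2^kr$, then $W_{ab}(y)\ge-e_k$.*

*Proof.* The case $k=0$ follows from (8). Assume the statement for $k$. Take $y\in D_{ab}$ with $\|y\|<1-4\eta$ and $\operatorname{osc}(y)\le2^{k+1}r$. Let $z=y+2\eta+s$, where $s>0$ is small enough that $\|z\|<1-2\eta$.

Choose $c\notin\{a,b\}$ and put $t=(\kappa_a+\kappa_b)/2-\kappa_c$. By (7) and the hypothesis $\theta+C\varepsilon<1/2$,
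$$|t|\le\theta+4\eta<\tfrac12-4\eta.$$
Define
$$u(a)=\frac{1+z}2,\qquad u(b)=\frac{1-z}2,\qquad u(c)=\frac12+t,$$
and $u(d)=0$ for every other alternative $d$. All these values lie in $[0,1-\eta)$, so $u\in V$.

The outcome $f(u)$ is not $b$. If it were, then $\varphi_{ba}(-z)\ge0$. But $\varphi_{ab}(z)=\varphi_{ab}(y)+2\eta+s>2\eta$, which contradicts Lemma 8.

Nor is the outcome some $d\notin\{a,b,c\}$. If it were, the constant vector $-\frac12-t$ would lie in $D_{dc}$. Then (8) and (7) would give
$$-e_0\le-\frac12+\kappa_d-\frac{\kappa_a+\kappa_b}2\le-\frac12+\theta+4\eta.$$
This is impossible, since $\theta+4\eta+e_0\le\theta+C\varepsilon<1/2$.

So $f(u)$ is $a$ or $c$, which means that $z/2-t\in D_{ac}$ or $z/2+t\in D_{cb}$. Both vectors have norm less than $1-4\eta$ and oscillation at most $2^kr$. By the choice of $t$,
$$W_{ac}(z/2-t)=W_{cb}(z/2+t)=\tfrac12W_{ab}(z).$$
In either case, the inductive hypothesis gives $W_{ab}(z)\ge-2e_k$. Hence $W_{ab}(y)\ge-2e_k-2\eta-s$, and we let $s\to0$. ∎

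To finish, suppose that $\sigma(v)<1-8\varepsilon=1-4\eta$ and $f(v)=a$. For $b\ne a$, the vector $y=v(a)-v(b)$ lies in $D_{ab}$. It has norm less than $1-4\eta$ and oscillation at most $2=2^4r$. By Lemma 12,
$$W_{ab}(y)\ge-e_4=-39838\,\eta\ge-C\varepsilon.\qquad∎$$

### 7.4 Proof of Theorem 3

For the first statement, restrict the rounding rule used at the end of Section 7.2 to $[0,1]^A$. It is $\varepsilon$-unanimous, because a difference of more than $\varepsilon$ remains positive after rounding. The profiles used in that section have spread less than $\varepsilon\le1-8\varepsilon$, so the same argument gives $\delta\ge\varepsilon$.

For the second statement, we adapt the example reproduced in Mishra and Sen [2012, Section 2.1]. Let $A=\{a,b,c\}$, $\tau=2-2\theta\in(0,1)$, and $x_i=v_i(a)-v_i(b)$. Let $f_0$ choose the alternative with the highest of the scores
$$v_1(a)+v_2(a),\qquad v_1(b)+v_2(b),\qquad v_1(c)+v_2(c)-2\theta,$$
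with ties broken in a fixed order. This rule is $\theta$-unanimous, and it is truthful with VCG payments. The score of $c$ never exceeds $\tau$. Define $f(v)=a$ if $x_1>\tau$, and $f(v)=f_0(v)$ otherwise.

We check that $f$ is truthful. For fixed $v_1$, agent 2 faces either a constant rule or $f_0$. For fixed $v_2$, there are two cases.

- If $x_2\ge-\tau$, then $x_1>\tau$ already implies $f_0(v)=a$. So agent 1 faces $f_0$.
- If $x_2<-\tau$, then the score of $b$ exceeds $\tau$, so $c$ is never chosen. The outcome is $a$ when $x_1>\tau$ and $b$ otherwise. Charging agent 1 the price $\tau$ for $a$ implements this.

The rule $f$ is also $\theta$-unanimous. Indeed, if agent 1 prefers $b$ or $c$ to $a$ by more than $\theta$, then $x_1<1-\theta<\tau$, so $f$ agrees with $f_0$.

For $x\in(-1,1)^2$, consider the profile $v(a)=(1+x)/2$, $v(b)=(1-x)/2$, $v(c)=0$, which has spread less than $1$. Each of the points $(0,0)$, $(\tau,-\tau)$, and $(\tau,-(1+\tau)/2)$ is a limit both of points where $a$ is chosen and of points where $b$ is chosen. If $f$ were an affine maximizer on these profiles, then $w\cdot x+\kappa_a-\kappa_b$ would vanish at all three. The points are not collinear, so $w=0$, a contradiction.

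For the third statement, let $A=\{a,b,c\}$ and $R=1-\varepsilon$. The rule chooses agent 1's favorite alternative, with ties broken in a fixed order, unless agent 2 prefers $a$ to both other alternatives by at least $R$. In that event it chooses $a$, and agent 2 pays $1$ if this changes the outcome. There are no other payments.

The rule is $0$-unanimous, and agent 1 never gains by lying. Agent 2 never gains by buying the change, and gains at most $1-R=\varepsilon$ by avoiding it. So the rule is $\varepsilon$-truthful.

Suppose that it is $\delta$-affine on $\{\sigma\le R\}$. We apply (1) at the following profiles, and let $s\downarrow0$.

- At $(s\mathbf 1_{\{b\}},R\mathbf 1_{\{c\}})$ the outcome is $b$, and at $(s\mathbf 1_{\{c\}},R\mathbf 1_{\{b\}})$ it is $c$. Adding the two inequalities gives $w_2R\le\delta$.
- At $(s\mathbf 1_{\{b\}},0)$ the outcome is $b$, and at $(R\mathbf 1_{\{b\}},R\mathbf 1_{\{a\}})$ it is $a$. Adding gives $(w_1-w_2)R\le2\delta$.

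Since $w_1+w_2=1$, we conclude that $R\le4\delta$. ∎

### 7.5 Proof of Corollary 4

If $C\varepsilon\ge1/2$, the inequality is trivial. Otherwise, Theorem 2 provides $w$ and $\kappa$. By anonymity, (1) continues to hold when the coordinates of $w$ are permuted. Averaging over permutations, we may take $w_i=1/n$ for all $i$.

Let every agent value $b$ at a small $s>0$ and everything else at $0$. Then $b$ is chosen, and letting $s\to0$ gives $\kappa_a-\kappa_b\le C\varepsilon$ for all $a,b$. So dropping $\kappa$ from (1) increases the error by at most $C\varepsilon$. ∎

### 7.6 Proof of Theorem 5 and Corollary 6

Extend a truthful rule on $\mathbf Z^A$, together with its payments, to $\mathbf R^A$ by rounding all reported values down. Each value changes by a number in $[0,1)$, so the extended rule is $1$-truthful. Theorem 1 now gives the first statement of Theorem 5.

In the same way, a rule as in Corollary 6 extends to a rule on $[0,1]^A$ that is $(1/H)$-truthful and $(\theta+1/H)$-unanimous. The corollary follows from Theorem 2.

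For the second statement of Theorem 5, fix distinct alternatives $a,b,c$. Let $\pi_i=1$ if $v_i(a)-v_i(c)$ is odd, and $\pi_i=0$ otherwise. Put $\hat v_i=v_i+\pi_i\mathbf 1_{\{a\}}$. Let $f(v)$ maximize $\sum_i\hat v_i$, with ties broken in a fixed order in which $a$ comes last. This rule is onto. Let
$$p_i(v)=-\sum_{j\ne i}\hat v_j(f(v)).$$

Whatever agent $i$ reports, her utility is the value of $G=v_i+\sum_{j\ne i}\hat v_j$ at the outcome. We claim that a truthful report maximizes $G$. If $f(v)=a$, then $G(a)+\pi_i>G(d)$ for all $d\ne a$, and integrality gives $G(a)\ge G(d)$. If $f(v)=d\ne a$, then $d$ maximizes $G$ on $A\setminus\{a\}$, and $G(d)\ge G(a)+\pi_i\ge G(a)$. So $f$ is truthful.

Suppose that $f$ is $\delta$-affine, and choose $j$ with $w_j\le1/n$. First let every agent value $a$ and $b$ at $0$ and everything else at $-2$. Then every $\pi_i$ is $0$ and $b$ is chosen, so
$$\kappa_b\ge\kappa_a-\delta.$$
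Next let $v_i(a)=1$ for all $i$, let $v_j(b)=1$ and $v_i(b)=2$ for $i\ne j$, and let all other values be $0$. Now every $\pi_i$ is $1$. The totals for $a$ and $b$ are $2n$ and $2n-1$, so $a$ is chosen and
$$1+\kappa_a\ge2-w_j+\kappa_b-\delta.$$
Adding the two inequalities gives $2\delta\ge1-w_j\ge1-1/n$. ∎

## References

Balseiro, S., O. Besbes, and F. Castro (2024): "Mechanism design under approximate incentive compatibility," *Operations Research*, 72; arXiv:2103.03403.

Birrell, E. and R. Pass (2011): "Approximately strategy-proof voting," in *Proceedings of the International Joint Conference on Artificial Intelligence*.

Carbajal, J. C., A. McLennan, and R. Tourky (2013): "Truthful implementation and preference aggregation in restricted domains," *Journal of Economic Theory*, 148, 1074–1101.

Dobzinski, S. and N. Nisan (2009): "A modular approach to Roberts' theorem," in *Proceedings of the Symposium on Algorithmic Game Theory*.

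Feige, U., M. Feldman, and I. Talgam-Cohen (2017): "Approximate modularity revisited," in *Proceedings of the ACM Symposium on Theory of Computing*; arXiv:1612.02034.

Green, J. and J.-J. Laffont (1977): "Characterization of satisfactory mechanisms for the revelation of preferences for public goods," *Econometrica*, 45, 427–438.

Hyers, D. H. (1941): "On the stability of the linear functional equation," *Proceedings of the National Academy of Sciences*, 27, 222–224.

Kalton, N. J. and J. W. Roberts (1983): "Uniformly exhaustive submeasures and nearly additive set functions," *Transactions of the American Mathematical Society*, 278, 803–816.

Lavi, R., A. Mu'alem, and N. Nisan (2009): "Two simplified proofs for Roberts' theorem," *Social Choice and Welfare*, 32, 407–423.

Lin, B. and N. M. Tran (2017): "Two-player incentive compatible outcome functions are affine maximizers," arXiv:1710.05218.

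Lundy, T. and H. Fu (2020): "Limitations of incentive compatibility on discrete type spaces," in *Proceedings of the AAAI Conference on Artificial Intelligence*.

Ma, H., R. Meir, and D. C. Parkes (2018): "Social choice with non quasi-linear utilities," in *Proceedings of the ACM Conference on Economics and Computation*.

McSherry, F. and K. Talwar (2007): "Mechanism design via differential privacy," in *Proceedings of the IEEE Symposium on Foundations of Computer Science*.

Mishra, D. and A. Sen (2012): "Roberts' theorem with neutrality: A social welfare ordering approach," *Games and Economic Behavior*, 75, 283–298. Section numbers refer to arXiv:1003.1550.

Mu'alem, A. and M. Schapira (2008): "Mechanism design over discrete domains," in *Proceedings of the ACM Conference on Electronic Commerce*.

Roberts, K. (1979): "The characterization of implementable choice rules," in *Aggregation and Revelation of Preferences*, ed. by J.-J. Laffont, North-Holland.

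Schummer, J. (2004): "Almost-dominant strategy implementation: Exchange economies," *Games and Economic Behavior*, 48, 154–170.
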